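\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\cB{{\cal B}}
\def\val{{\sf val}}
\def\sNP{{\sf NP}}
\def\sP{{\sf P}}
\def\Pf{{\noindent\bf Proof.\ \ }}
\def\pf{{\hfill $\Box$\bigskip}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\begin{document}

\title{Pebbling in Strongly Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pebbling step takes two pebbles from a vertex of a graph and puts one on a neighbor. The pebbling number, the least number of pebbles that can reach any target from any starting position, is hard to compute in general. Alc\'on, Gutierrez, and Hurlbert began a program of computing it on chordal graphs, with $k$-paths and interval graphs as goals. We solve the problem for all strongly chordal (that is, sun-free chordal) graphs, which include both classes. The main tool is a min-max theorem for the number of pebbles that a configuration can move to a target. It yields a formula for every $t$-pebbling number of a strongly chordal graph, and we evaluate this formula in polynomial time. In contrast, we show that computing the pebbling number is \sNP-hard for chordal graphs of diameter three, and for chordal graphs of diameter five that avoid any fixed finite set of suns. Unless $\sP=\sNP$, this refutes the conjectures that the problem is polynomial for chordal graphs of bounded diameter and for pyramid-free chordal graphs.
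\end{abstract}

\section{Introduction}\label{Intro}

Let $G=(V,E)$ be a connected graph on $n$ vertices. A {\it configuration} $C:V\to\{0,1,\ldots\}$ places $C(v)$ pebbles on each vertex $v$, and its {\it size} $|C|$ is the total number placed. A {\it pebbling step} from $u$ to a neighbor $v$ removes two pebbles from $u$ and adds one to $v$. Given a {\it root} $r$, we call $C$ {\it $t$-fold $r$-solvable} if some sequence of steps ends with at least $t$ pebbles on $r$. The least $s$ such that every configuration of size $s$ is $t$-fold $r$-solvable is denoted by $\pi_t(G,r)$, and $\pi_t(G)=\max_r\pi_t(G,r)$. We omit $t$ when $t=1$. The number $\pi(G)$ is the {\it pebbling number} of $G$. It is at least $n$, and $G$ is {\it Class $0$} when it equals $n$.

Both of the natural algorithmic problems are hard. Testing a given configuration for $r$-solvability is \sNP-complete \cite{HurKie,MilCla}, and remains so in diameter two \cite{CuLeSiTa}, although it is polynomial for outerplanar graphs \cite{LeCuDi}. Testing an upper bound on $\pi(G)$ is $\Pi_2^{\sP}$-complete \cite{MilCla}.

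Efficient formulas for the pebbling number have been found one family at a time. Chung \cite{Chung} treated trees (see also \cite{BCCMW}), and Curtis, Hines, Hurlbert, and Moyer \cite{CHHM} treated graphs whose blocks are complete. Graphs of diameter two are handled in polynomial time by \cite{PaSnVo,ClHoHu,HeHeHu}. Alc\'on, Gutierrez, and Hurlbert solved split graphs \cite{AGHSplit} and conjectured that chordal graphs of bounded diameter admit a polynomial algorithm. They then solved 2-paths and semi-2-trees \cite{AGHSemi}, and proposed $k$-paths and interval graphs as further goals. Alc\'on and Hurlbert \cite{AlcHur} took a step toward these goals by solving powers of paths, and conjectured that a polynomial algorithm exists for all chordal graphs without an induced pyramid. That conjecture also motivates the recent paper \cite{ABBH}.

The pyramid is the smallest member of an infinite family of graphs called suns, and the chordal graphs with no induced sun are called strongly chordal. They include trees, graphs with complete blocks, semi-2-trees, powers of paths, $k$-paths, and interval graphs. In this paper we prove that every strongly chordal graph on $n\ge2$ vertices satisfies
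\[
\pi_t(G,r)=n+\max_{\cB}\Big[(t-1)2^{h(\cB)+1}+\sum_{X\in\cB}\big(2^{h(X)}-|\partial X|\big)\Big]
\]
(Theorem \ref{Formula}). Here $\cB$ ranges over certain nested families of vertex sets $X$, whose boundaries $\partial X$ are disjoint and separate them from $r$, and $h$ measures the depth of nesting. The maximum can be found with $O(n^4)$ arithmetic operations (Theorem \ref{Algorithm}). The formula comes from a min-max theorem for individual configurations (Theorem \ref{MinMax}), which also decides solvability in polynomial time.

We then show that excluding finitely many suns is not enough, even in diameter five, and that the problem is \sNP-hard for chordal graphs of diameter three (Theorem \ref{Hard}). Hence both conjectures above are false unless $\sP=\sNP$. In view of the results on diameter two, three is the least diameter at which hardness can occur, for chordal graphs and for graphs in general.

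\section{Preliminary Definitions and Results}\label{Prelim}

For $X\subseteq V$ put $C(X)=\sum_{v\in X}C(v)$. We write $N[X]$ for the set of vertices in or adjacent to $X$, and $\partial X=N[X]-X$. The open and closed neighborhoods of a vertex are $N(v)$ and $N[v]$. A vertex is {\it empty}, {\it big}, or {\it odd} if it holds no pebbles, at least two pebbles, or an odd number of pebbles, respectively. With the root fixed, $\mu(G,C)$ denotes the largest number of pebbles that can be gathered on $r$ from $C$, counting those already there.

A graph is {\it chordal} if it has no induced cycle of length at least four. For $j\ge3$, the {\it $j$-sun} consists of a clique $w_1,\ldots,w_j$ and further vertices $s_1,\ldots,s_j$ with $N(s_i)=\{w_i,w_{i+1}\}$, indices modulo $j$. The 3-sun is the {\it pyramid}. A chordal graph with no induced sun is {\it strongly chordal}.

A vertex is {\it simplicial} if its neighbors form a clique. It is {\it simple} if the closed neighborhoods of its neighbors form a chain under inclusion. Simple vertices are simplicial, so deleting one does not disconnect the graph.

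\begin{thm}\label{Farber}{\rm\cite{Farber}}
A graph is strongly chordal if and only if each of its nonempty induced subgraphs has a simple vertex.
\end{thm}

We need the following known refinement.

\begin{lem}\label{Simple}
A connected strongly chordal graph $G$ with $n\ge2$ has a simple vertex different from any prescribed vertex $r$.
\end{lem}

\Pf
Glue two copies of $G$ together at $r$. Cycles and suns are 2-connected, so the resulting graph is strongly chordal and has a simple vertex $v$. The cut-vertex $r$ is not simplicial, so $v\ne r$. The vertex $v$ is also simple in its own copy of $G$.
\pf

An {\it $r$-solution} is a sequence of steps that puts a pebble on $r$. It is {\it minimal} if none of its steps can be omitted. The next lemma is used only in Section \ref{Suns}.

\begin{lem}\label{NCL}{\bf (No-Cycle Lemma)} {\rm\cite{Moews,BCCMW}}
The steps of a minimal $r$-solution, viewed as arcs, contain no directed cycle.
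\end{lem}

Section \ref{BarrierSec} introduces barriers, which bound $\mu(G,C)$ from above in every graph. In Section \ref{Main} we show that this bound is exact for strongly chordal graphs, and we derive the formula and the algorithm. Section \ref{kPaths} gives two explicit consequences, Section \ref{Suns} contains the hardness results, and Section \ref{Remarks} lists some open questions.

\section{The Barrier Lemma}\label{BarrierSec}

In this section $G$ is any connected graph with root $r$. A {\it barrier} is a possibly empty family $\cB$ of nonempty vertex sets, called {\it cells}, such that $r\notin N[X]$ for every cell $X$, and any two distinct cells $X,Y$ satisfy
\[
N[X]\subseteq Y,\qquad N[Y]\subseteq X,\qquad\mbox{or}\qquad N[X]\cap N[Y]=\emptyset .
\]
We call $\partial X$ the {\it wall} of $X$. The walls are pairwise disjoint, and they are nonempty because $G$ is connected. The {\it height} $h(X)$ is the largest number of cells in a chain, under inclusion, whose largest member is $X$. Let $h(\cB)$ be the largest height of a cell, with $h(\emptyset)=0$. The {\it value} of $\cB$ is
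\[
\val(\cB)=\sum_{X\in\cB}\big(2^{h(X)}-|\partial X|\big).
\]

Let $R=V-\{r\}$ and $\cB^+=\cB\cup\{R\}$. We set $h(R)=h(\cB)+1$, $\partial R=\{r\}$, and $N[R]=V$, even when $n=1$. The {\it children} of $X\in\cB^+$ are the maximal cells properly contained in $X$. Their closed neighborhoods are pairwise disjoint subsets of $X$, and the rest of $X$ is its {\it room} $U(X)$. Thus we have a partition
\begin{equation}\label{Partition}
N[X]=\partial X\ \cup\ U(X)\ \cup\bigcup_{Y\ {\rm child\ of}\ X}N[Y].
\end{equation}
It follows that the walls and rooms of the members of $\cB^+$ partition $V$. Moreover, every neighbor of a vertex of $U(X)$ lies in
\begin{equation}\label{Near}
U(X)\ \cup\ \partial X\ \cup\bigcup_{Y\ {\rm child\ of}\ X}\partial Y .
\end{equation}

For a configuration $C$, define the {\it load} of $X\in\cB^+$ recursively by
\[
\ell(X)=C(\partial X)+\sum_{u\in U(X)}\half{C(u)}+\sum_{Y\ {\rm child\ of}\ X}\half{\ell(Y)},
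\]
and put $\beta(\cB,C)=\ell(R)$. Two properties follow by induction from (\ref{Partition}). First, adding a pebble anywhere in $N[X]$ raises $\ell(X)$ by at most one. Second, $\beta(\cB,C)$ depends on the pebbles in $N[X]$ only through $\ell(X)$, and is nondecreasing in $\ell(X)$.

\begin{lem}\label{Barrier}{\bf (Barrier Lemma)}
Every barrier $\cB$ and configuration $C$ satisfy $\mu(G,C)\le\beta(\cB,C)$.
\end{lem}

\Pf
Since $\beta(\cB,C)\ge C(r)$, it is enough to show that a step from $u$ to $w$ cannot increase $\beta$. If $u=r$, then $\ell(R)$ falls by two and then rises by at most one. Otherwise let $X$ be the smallest member of $\cB^+$ that contains $u$. Then $u$ lies in $U(X)$ or in the wall of a child of $X$. In either case, removing two pebbles from $u$ lowers $\ell(X)$ by exactly one. Since $w\in N[X]$, adding a pebble to $w$ raises $\ell(X)$ by at most one. Nothing changes outside $N[X]$, so $\beta$ does not increase.
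\pf

\section{Pebbling Number of Strongly Chordal Graphs}\label{Main}

\subsection{The Lower Bound}

We first find the largest configuration that a given barrier can hold back. The calculation is essentially Chung's calculation for trees \cite{Chung}, with walls in place of single vertices. It is valid in every connected graph.

\begin{lem}\label{Count}
Let $\cB$ be a barrier in a connected graph with $n\ge2$, and let $t\ge1$. The largest size of a configuration $C$ with $\beta(\cB,C)\le t-1$ is
\[
n-1+(t-1)2^{h(\cB)+1}+\val(\cB).
\]
\end{lem}

\Pf
For $X\in\cB^+$ let $\cB_X$ consist of the cells properly contained in $X$. We prove by induction on $h(X)$ that, for every integer $a\ge0$,
\begin{equation}\label{CountEq}
\max\{C(N[X]):\ell(X)\le a\}=a2^{h(X)}+|X|+\val(\cB_X).
\end{equation}
The lemma is the case $X=R$, $a=t-1$.

For any $C$ we have $C(\partial X)\le 2^{h(X)}C(\partial X)$, and $C(u)\le2^{h(X)}\half{C(u)}+1$ for $u\in U(X)$. For a child $Y$ of $X$, induction gives
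\begin{align*}
C(N[Y])&\le\big(2\half{\ell(Y)}+1\big)2^{h(Y)}+|Y|+\val(\cB_Y)\\
&\le2^{h(X)}\half{\ell(Y)}+|N[Y]|+\big(2^{h(Y)}-|\partial Y|\big)+\val(\cB_Y).
\end{align*}
Summing over (\ref{Partition}) shows that $C(N[X])\le 2^{h(X)}\ell(X)+|X|+\val(\cB_X)$.

To attain the bound, leave $\partial X$ empty. If $X$ has no child, put $2a+1$ pebbles on one of its vertices and one pebble on each of the others. Otherwise put one pebble on each vertex of $U(X)$ and choose a child $Y_0$ of height $h(X)-1$. On $N[Y_0]$ use a largest configuration with $\ell(Y_0)\le2a+1$, and on $N[Y]$, for every other child $Y$, use a largest configuration with $\ell(Y)\le1$. Then $\ell(X)\le a$, and by induction the number of pebbles is the right side of (\ref{CountEq}).
\pf

\begin{cor}\label{Lower}
Every barrier $\cB$ in a connected graph with $n\ge2$ satisfies $\pi_t(G,r)\ge n+(t-1)2^{h(\cB)+1}+\val(\cB)$.
\pf
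\end{cor}

For example, in a tree one may take as cells the sets of proper descendants of the non-leaf vertices other than $r$. The resulting bound is Chung's formula.

\subsection{The Upper Bound}

Let $v\ne r$ be a simple vertex, and list its neighbors as $w_1,\ldots,w_s$ with $N[w_1]\subseteq\cdots\subseteq N[w_s]$. To {\it discharge} $v$ is to make $k=\half{C(v)}$ steps from $v$ according to the following rule.
\begin{itemize}
\item If $r$ is a neighbor of $v$, make all $k$ steps to $r$.
\item Otherwise, make one step to each odd $w_i$, in increasing order of $i$, for as long as steps remain. Then make all remaining steps to $w_s$.
\end{itemize}

We show that this rule is optimal by constructing a barrier that matches it. Proving a greedy rule and a duality theorem together along an elimination ordering is the method that Farber \cite{FarberDom} used for domination. The statement itself, with one rounding for each cell, resembles the Tutte--Berge formula for matchings.

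\begin{thm}\label{MinMax}
Let $G$ be a connected strongly chordal graph with root $r$ and configuration $C$. Then
\[
\mu(G,C)=\min_{\cB}\beta(\cB,C),
\]
where $\cB$ ranges over all barriers. Moreover, if $v\ne r$ is simple and $C'$ is the configuration left on $G-v$ by discharging $v$, then $\mu(G,C)=\mu(G-v,C')$.
\end{thm}

\Pf
We use induction on $n$. For $n=1$ the empty barrier gives $\beta=C(r)$. For $n\ge2$ let $v\ne r$ be simple; such a vertex exists by Lemma \ref{Simple}. Put $G'=G-v$ and $W=N(v)=\{w_1,\ldots,w_s\}$, and let $k$ and $C'$ be as above. We mark closed neighborhoods, walls, and rooms in $G'$ with a prime, and write $\ell'$ for loads under $C'$.

By induction, some barrier $\cB'$ of $G'$ has $\beta(\cB',C')=\mu(G',C')$. Among these, choose one with $\sum_{X\in\cB'}|X|$ as large as possible. It suffices to find a barrier $\cB$ of $G$ with
\begin{equation}\label{Goal}
\beta(\cB,C)=\beta(\cB',C'),
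\end{equation}
since then the Barrier Lemma gives
\[
\mu(G,C)\le\beta(\cB,C)=\mu(G',C')\le\mu(G,C).
\]

\begin{clm}\label{Segment}
If $X$ is a cell of $\cB'$ and $w_i\in\partial'X$, then $w_j\in\partial'X$ for all $j>i$.
\end{clm}

To prove the claim, we first show that $w_i$ has a neighbor in $G'$ outside $N'[X]$. If it has none, replace $X$ by $X\cup\{w_i\}$. This leaves $N'[X]$ unchanged, so we still have a barrier, and it moves $w_i$ from the wall of $X$ to its room. The load of $X$ does not increase, so neither does $\beta$. By the Barrier Lemma, $\beta$ still equals $\mu(G',C')$, contrary to the choice of $\cB'$.

Thus $w_i$ has a neighbor in $X$ and a neighbor outside $N'[X]$. Both belong to $N'[w_j]$. The first shows that $w_j\in N'[X]$ and the second that $w_j\notin X$. This proves the claim.

\medskip
Next we describe how to insert $v$ into $\cB'$. Call $X\in\cB'^+$ a {\it host} if $W$ is contained in the set (\ref{Near}), taken in $G'$. For a host $X$, let $\cB(X)$ arise from $\cB'$ by adding $v$ to every cell that contains $X$, including $X$ itself if it is a cell. The set $W$ lies in $N'[Z]$ for each enlarged cell $Z$, and it misses every other cell. Hence all walls stay the same, and $\cB(X)$ is a barrier of $G$ with the same inclusions as $\cB'$. The only change to the rooms is that $v$ joins the room of $X$, where it contributes $k$ to the load.

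Call a step of the discharge {\it good} for $X$ if it lands in $\partial'X$ or on a currently odd vertex of $U'(X)$. A good step raises the load of $X$ in $\cB'$ by exactly one. So if all $k$ steps are good for a host $X$, then the load of $X\cup\{v\}$ under $C$ equals $\ell'(X)$. Since $C$ and $C'$ agree outside $N'[X]\cup\{v\}$, the barrier $\cB(X)$ then satisfies (\ref{Goal}).

If $r\in W$, then the clique $W$ misses every cell of $\cB'$. Hence $V(G')-\{r\}$ is a host for which all steps are good, and we are done.

Assume now that $r\notin W$. Let $A$ be the set of vertices of $W$ that lie in rooms, and let $S=W-A$. By Claim \ref{Segment} and the disjointness of walls, $S$ is a final segment of $w_1,\ldots,w_s$, and if $S\ne\emptyset$ then $S\subseteq\partial'Y$ for a single cell $Y$. Since $W$ is a clique, (\ref{Near}) shows that if $A\ne\emptyset$ then $A\subseteq U'(X)$ for a single $X\in\cB'^+$. If both $A$ and $S$ are nonempty, it also shows that $Y$ is $X$ or a child of $X$. This leaves three cases.

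\begin{enumerate}
\item $S\ne\emptyset$, and either $A=\emptyset$ or $Y=X$.

Here $Y$ is a host. Since $w_s\in S$, each step lands in $S$ or on an odd vertex of $A$. So all steps are good for $Y$.

\item Case 1 fails, and $A$ has at least $k$ odd vertices.

Here $X$ is a host. Since $A$ precedes $S$, the $k$ steps land on distinct odd vertices of $A$. So all steps are good for $X$.

\item Case 1 fails, and $A$ has fewer than $k$ odd vertices.

Again $X$ is a host, and either $S=\emptyset$ or $Y$ is a child of $X$. We modify $\cB(X)$ as follows. If $S=\emptyset$, add the new cell $Z=\{v\}$, whose wall is $A$. If $S\ne\emptyset$, replace $Y$ by $Z=Y\cup\{v\}$, whose wall is $\partial'Y\cup A$. In both cases $N[Z]$ lies in $X\cup\{v\}$ and misses the closed neighborhoods of the other children. So we obtain a barrier $\cB$ in which $Z$ is a child of $X\cup\{v\}$, and the room of $X\cup\{v\}$ is $U'(X)-A$.

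Let $\lambda=0$ if $S=\emptyset$, and $\lambda=\ell'(Y)$ otherwise. The vertex $v$ contributes $k$ to the load of $Z$, and all $k$ steps land in the wall of $Z$. Hence the load of $Z$ under $C$ is
\[
\ell(Z)=\lambda+\sum_{a\in A}C'(a).
\]
Every odd vertex of $A$ receives a pebble in the discharge, so $C'(a)$ is even for all $a\in A-\{w_s\}$. If $w_s\in A$, then $S=\emptyset$ and $\lambda=0$. Thus at most one term on the right is odd, and
\[
\half{\ell(Z)}=\half{\lambda}+\sum_{a\in A}\half{C'(a)}.
\]
The right side is the contribution to $\ell'(X)$ of $A$ and, if $S\ne\emptyset$, of $Y$. All other contributions are unchanged. So the load of $X\cup\{v\}$ under $C$ equals $\ell'(X)$, and (\ref{Goal}) holds.
\end{enumerate}
This completes the induction.
\pf

Discharging and deleting simple vertices until only $r$ remains gives the following.

\begin{cor}\label{Solve}
For strongly chordal graphs, $\mu(G,C)$ can be computed, and hence $t$-fold $r$-solvability decided, in polynomial time. This holds even when $C$ and $t$ are given in binary.
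\pf
\end{cor}

\begin{thm}\label{Formula}
If $G$ is a connected strongly chordal graph with $n\ge2$, then for every root $r$ and every $t\ge1$,
\[
\pi_t(G,r)=n+\max_{\cB}\big[(t-1)2^{h(\cB)+1}+\val(\cB)\big],
\]
where $\cB$ ranges over all barriers.
\end{thm}

\Pf
By Theorem \ref{MinMax}, a configuration $C$ fails to be $t$-fold $r$-solvable exactly when $\beta(\cB,C)\le t-1$ for some barrier $\cB$. Now apply Lemma \ref{Count}.
\pf

The hypothesis cannot be weakened to chordality. In the pyramid rooted at a vertex of degree two, every cell has height one and a wall of size at least two, so the right side is 6 when $t=1$. However, three pebbles on each of the other two vertices of degree two do not reach the root \cite{ClHoHu}.

\subsection{Computing the Formula}\label{Compute}

Let $G$ be connected and strongly chordal, with $n\ge2$. By Lemma \ref{Simple}, its vertices can be ordered $v_1,\ldots,v_n=r$ so that each $v_i$ is simple in the connected graph $G_i=G[v_i,\ldots,v_n]$. For $i<n$, let $W_i$ be the set of neighbors of $v_i$ in $G_i$, and let $p_i\in W_i$ have the largest closed neighborhood in $G_i$. Let $X_i$ be the vertex set of the component of $G[v_1,\ldots,v_i]$ that contains $v_i$.

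Parts (a) and (b) of the next lemma are standard properties of elimination trees. Part (c) is a form of the known fact that squares of strongly chordal graphs are chordal (see \cite{Lubiw}).

\begin{lem}\label{Elim}
Let $i<n$.
\begin{enumerate}
\item[(a)] $\partial X_i=W_i$.
\item[(b)] If $i<j<n$, then either $X_i\subseteq X_j$, or $X_i$ and $X_j$ are disjoint with no edge between them.
\item[(c)] If $i<j<n$ and $N[X_i]\cap N[X_j]\ne\emptyset$, then $p_i\in N[X_j]$.
\end{enumerate}
\end{lem}

\Pf
(a) Clearly $W_i\subseteq\partial X_i$. Every $w\in\partial X_i$ comes after $v_i$. Take a shortest path from $v_i$ to $w$ with interior in $X_i$. If it had interior vertices, the earliest of them would have two later neighbors on the path. These would be adjacent, giving a shorter path. So $w\in W_i$.

(b) If the second alternative fails, then $X_i\cup X_j$ is connected in $G[v_1,\ldots,v_j]$, so $X_i\subseteq X_j$.

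(c) This is clear if $X_i\subseteq X_j$. Otherwise, by (a) and (b), some $w$ lies in $W_i\cap W_j$. Then $v_j\in N_{G_i}[w]\subseteq N_{G_i}[p_i]$, so $p_i\in N[v_j]\subseteq N[X_j]$.
\pf

Call $X_i$ {\it standard} if $r\notin W_i$, and call a barrier {\it standard} if all of its cells are.

\begin{lem}\label{Standard}
For every barrier $\cB$ there is a standard barrier $\cB^*$ with $h(\cB^*)\ge h(\cB)$ and $\val(\cB^*)\ge\val(\cB)$.
\end{lem}

\Pf
In order of increasing height, choose for each cell $X$ a component $X^\circ$ of $G[X]$. If $X$ has no child, any component will do. Otherwise select a child $Y$ of height $h(X)-1$, and take the component containing $Y^\circ$. Let $v_i$ be the last vertex of $X^\circ$, and set $X^*=X_i$. Then $X^\circ\subseteq X^*$.

No later neighbor of $v_i$ lies in $X$, so $\partial X^*=W_i\subseteq\partial X$. Hence the sets $\partial X^*$ are nonempty, pairwise disjoint, and do not contain $r$. In particular, the sets $X^*$ are standard and distinct.

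Consider two of them, $X_i$ and $X_j$ with $i<j$. If $X_i\subseteq X_j$, then $N[X_i]$ lies in $N[X_j]$ and misses $\partial X_j$, so $N[X_i]\subseteq X_j$. Otherwise $N[X_i]\cap N[X_j]=\emptyset$, by Lemma \ref{Elim}(b) and the disjointness of the boundaries. Thus the sets $X^*$ form a barrier $\cB^*$.

If $Y$ is the selected child of $X$, then $Y^\circ\subseteq X^\circ$, and Lemma \ref{Elim}(b) gives $Y^*\subsetneq X^*$. By induction $h(X^*)\ge h(X)$ for every cell $X$. Since also $|\partial X^*|\le|\partial X|$, the lemma follows.
\pf

\begin{thm}\label{Algorithm}
For a connected strongly chordal graph $G$, the number $\pi_t(G,r)$ can be computed with $O(n^4)$ arithmetic operations on integers of $O(n+\log t)$ bits. Hence $\pi_t(G)$ can be computed in polynomial time. In particular, this holds for interval graphs.
\end{thm}

\Pf
We may assume that $n\ge2$. A vertex can be tested for being simple in $O(n^2)$ time, by sorting its neighbors by degree and comparing consecutive neighborhoods. So the ordering and the standard sets can be found in $O(n^4)$ time. By Lemma \ref{Standard}, we need only consider standard barriers, whose heights are less than $n$. Define the following quantities, where a maximum over the empty set is $-\infty$.
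\begin{itemize}
\item For standard $X$ and $1\le j<n$, let $f(X,j)$ be the largest value of a standard barrier of height at least $j$ in which $X$ is a cell containing all the others.
\item For $Z$ standard or equal to $R$, and $0\le j<n$, let $g(Z,j)$ be the largest value of a standard barrier of height at least $j$ all of whose cells $Y$ satisfy $N[Y]\subseteq Z$.
\item For $Z\subseteq V$, let $m(Z)$ be the maximum of $\sum_Yf(Y,1)$ over all families, possibly empty, of standard sets $Y$ whose closed neighborhoods are pairwise disjoint subsets of $Z$.
\end{itemize}
These satisfy $g(Z,0)=m(Z)$ and, for $j\ge1$,
\begin{align*}
g(Z,j)&=\max\{f(Y,j)+m(Z-N[Y]):Y\mbox{ standard},\ N[Y]\subseteq Z\},\\
f(X,j)&=\max\{2^i-|\partial X|+g(X,i-1):j\le i<n\}.
\end{align*}
Indeed, the maximal cells of a barrier have disjoint closed neighborhoods, and the cells inside different maximal cells can be chosen independently. This gives the formulas for $g$. For the formula for $f$, adding $X$ to a barrier that attains $g(X,i-1)$ gives a barrier in which $h(X)\ge i$. So $f(X,j)$ is at least the right side. The reverse inequality follows by taking $i=h(X)$ in a barrier that attains $f(X,j)$.

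By Theorem \ref{Formula},
\[
\pi_t(G,r)=n+\max_{0\le j<n}\big[(t-1)2^{j+1}+g(R,j)\big].
\]
We evaluate the recurrences for the standard sets $X_i$ in increasing order of $i$, and then for $R$. Each stage uses only values of $f$ from earlier stages. In total we need $O(n^2)$ values of $m$ and $O(n^3)$ further operations.

It remains to compute $m(Z)$. Form a graph on the standard sets, joining two when their closed neighborhoods meet. By Lemma \ref{Elim}(c), the later neighbors of $X_i$ in this graph all have $p_i$ in their closed neighborhoods, so they form a clique. Hence the graph is chordal. The number $m(Z)$ is the maximum weight of an independent set in the subgraph induced by those $Y$ with $N[Y]\subseteq Z$ and $f(Y,1)>0$. Frank's algorithm for chordal graphs \cite{Frank} finds this with $O(n^2)$ operations.
\pf

\section{$k$-Paths and Class 0 Graphs}\label{kPaths}

A {\it $k$-tree} is built from $K_k$ by repeatedly adding a vertex adjacent to a clique of size $k$. As in \cite{AGHSemi}, a {\it $k$-path} is a $k$-tree with exactly two simplicial vertices. Each leaf of a clique tree has a simplicial vertex of its own, so the clique tree of a $k$-path is a path. Thus $k$-paths are interval graphs, and hence strongly chordal.

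The following formula was known for 2-paths \cite{AGHSemi} and for powers of paths \cite{AlcHur}.

\begin{cor}\label{kPathFormula}
If $G$ is a $k$-path of diameter $d\ge2$, then
\[
\pi_t(G)=\max\{n+2t-2,\ \ t2^d+n-2-k(d-1)\}.
\]
\end{cor}

\Pf
We use two classical facts. Every minimal separator of a $k$-tree has exactly $k$ vertices \cite{Rose}. Also, if $S$ is a clique in a chordal graph $G$, then every component of $G-S$ contains a simplicial vertex of $G$ \cite{Dirac}.

The empty barrier gives the lower bound $n+2t-2$. For the other term choose $r$ and $s$ at distance $d$. For $1\le i<d$, let $Y_i$ be the component containing $s$ of the subgraph induced by the vertices at distance more than $i$ from $r$. These sets form a barrier with heights $1,\ldots,d-1$. Each vertex of $\partial Y_i$ has a neighbor in $Y_i$ and a neighbor at distance $i-1$ from $r$. So $\partial Y_i$ is a minimal $rs$-separator and has size $k$. Corollary \ref{Lower} now gives the second term.

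For the upper bound take any root $r$ and a standard barrier $\cB$ with $j$ cells. The wall of a cell $X$ is a clique that separates $X$ from $r$. Hence it has at least $k$ vertices, and it separates the two simplicial vertices of $G$. The walls are disjoint, so $j\le d-1$. If the cells are sorted by height, the $i$th has height at most $i$. Therefore
\[
(t-1)2^{h(\cB)+1}+\val(\cB)\le t2^{j+1}-2-kj .
\]
The right side is convex in $j$, so it is largest at $j=0$ or $j=d-1$. Theorem \ref{Formula} and Lemma \ref{Standard} finish the proof.
\pf

In general graphs of diameter $d$, connectivity $2^{2d+3}$ forces Class 0, and connectivity of order $2^d/d$ is needed \cite{CHKT}. For strongly chordal graphs we obtain the exact threshold. Its sharpness is witnessed by the powers of paths in \cite{AlcHur}.

\begin{cor}\label{Class0}
Every $k$-connected strongly chordal graph of diameter $d\ge2$ with $k\ge(2^d-2)/(d-1)$ is Class 0.
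\end{cor}

\Pf
Take any root and any barrier. Link each cell of height greater than one to a child of height one less. This partitions the cells into chains, each with heights $1,\ldots,j$ for some $j$. A path from the smallest cell of a chain to $r$ has an interior vertex in each of its $j$ walls, so $j\le d-1$. Every wall has at least $k$ vertices, so the chain contributes at most $2^{j+1}-2-kj$ to the value. This convex function of $j$ is nonpositive at $j=0$ and at $j=d-1$. Hence no barrier has positive value, and Theorem \ref{Formula} gives $\pi(G)=n$.
\pf

\section{Chordal Graphs with Suns}\label{Suns}

The algorithm of Section \ref{Compute} solves a packing problem that is easy in the absence of suns. We now show that suns allow pebbling numbers to encode the independence number $\alpha(H)$ of a graph $H$ of maximum degree at most three.

\subsection{Two Gadgets}

For each $x\in V(H)$, let $A_x$ be the set of edges at $x$, padded with new elements so that $|A_x|=3$. Distinct sets $A_x$ and $A_y$ meet if and only if $xy\in E(H)$. Let $K$ be a clique whose vertices are the elements of these sets together with a new vertex $r$.

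We form a graph $G$ from $K$ by attaching, to each triple $A=A_x=\{a_1,a_2,a_3\}$, its own copy of a gadget $\Gamma$. The same type of gadget is used for every $x$.
\begin{itemize}
\item {\it Type I} has vertices $y,z$. The vertex $z$ is adjacent to $y,a_1,a_2,a_3$.
\item {\it Type II} has vertices $z,c,u_1,u_2,u_3$. Join $z$ to $a_1,a_2,a_3$; join $c$ to $z,a_1,a_2$; join $u_1$ to $c,a_1$; join $u_2$ to $c,a_2$; and join $u_3$ to $z,a_3$.
\end{itemize}
Deleting the gadget vertices in the order $y,z$, or $u_1,u_2,u_3,c,z$, removes a simplicial vertex each time. So $G$ is chordal. Type II is built around the unsolvable configuration on the pyramid from \cite{ClHoHu}.

We regard $\Gamma$ as a vertex set disjoint from $A$. A configuration $D$ on $\Gamma$ is {\it safe} if no sequence of steps, all starting in $\Gamma$, delivers two pebbles to one vertex of $A$. Its {\it reach} $\rho(D)\subseteq A$ consists of the vertices to which such steps can deliver a pebble. Its {\it excess} is
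\[
e(D)=|D|-|\Gamma|-|\rho(D)|.
\]

\begin{lem}\label{Gadget}
Let $e_0=1$ for Type I and $e_0=0$ for Type II. Every safe $D$ has $e(D)\le e_0+1$, and has $e(D)\le e_0$ unless $\rho(D)=A$. Some safe configuration has reach $\emptyset$ and excess $e_0$, and some safe configuration has reach $A$ and excess $e_0+1$.
\end{lem}

\Pf
For Type I, the most pebbles that $z$ can collect is $q=D(z)+\half{D(y)}$, and $|D|\le2q+1$. The configuration is safe exactly when $q\le3$. If $q\le1$, the reach is empty and the excess is at most 1. If $q\in\{2,3\}$, the reach is $A$ and the excess is at most 2. These bounds are attained by 3 pebbles on $y$ and by 7 pebbles on $y$.

Now consider Type II. We must show that a safe $D$ has size at most $5,6,7,9$ when $|\rho(D)|=0,1,2,3$, respectively. Every vertex of $\Gamma$ has a neighbor in $A$, so it holds at most three pebbles. Let $L=\{c,u_1,u_2\}$ and $M=\{z,u_3\}$.

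If $D(M)\ge4$, then the pebbles of $M$ alone can make $z$ big, and so can reach any vertex of $A$. Then $\rho(D)=A$ and, by safety, $L$ has no big vertex. Thus $|D|\le3+6=9$. So assume that $D(M)\le3$, and let $b=|\rho(D)\cap\{a_1,a_2\}|$.
\begin{itemize}
\item If $b=0$, then $L$ has no big vertex, and $D(L)\le3$.
\item If $b=1$, then $c$ cannot be made big. So at most one of $u_1,u_2$ is big, and if one is, then $c$ is empty. Hence $D(L)\le4$.
\item If $b=2$, then $D(L)\le5$ unless $L$ has two big vertices. By safety these can only be $u_1$ and $u_2$. In that case $c$ is empty, since otherwise $u_1$ could send a pebble through $c$ to $a_2$ while $u_2$ sends another. Hence $D(L)\le6$.
\end{itemize}
If $a_3\in\rho(D)$, these bounds give $|D|\le6,7,9$ for $b=0,1,2$, as required. If $a_3\notin\rho(D)$, then $z$ cannot be made big and $u_3$ is not big, so $D(M)\le2$. If in addition $u_1$ and $u_2$ are both big, then $z$ is empty and $D(M)\le1$. This gives $|D|\le5,6,7$ for $b=0,1,2$, again as required.

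One pebble on every vertex of $\Gamma$ has empty reach and excess 0. Three pebbles on each $u_i$, with $c$ and $z$ empty, has reach $A$ and excess 1. It remains to check that this last configuration is safe.

If it is not, then it is $r$-solvable in $G$. Consider the steps of a minimal solution up to the first moment at which a vertex of $A$ holds two pebbles. They all start in $\Gamma$, and by the No-Cycle Lemma they use no edge in both directions. The set $\Gamma$ induces a tree with leaves $u_1,u_2,u_3$. A leaf that steps into $\Gamma$ receives nothing, so it steps only once. Thus $z$ can become big only with a pebble from $c$, and so $z$ never steps to $c$.

It follows that $c$ makes at most one step, and only after both $u_1$ and $u_2$ have stepped to $c$. Likewise $z$ makes at most one step, and only after both $c$ and $u_3$ have stepped to $z$. No leaf receives a pebble, so each vertex steps at most once. Therefore a step from $z$ into $A$ is the only step into $A$, and a step from $c$ into $A$ can be accompanied only by the step from $u_3$ to $a_3$. The only other steps into $A$ go from $u_i$ to $a_i$. In no case does a vertex of $A$ receive two pebbles, a contradiction.
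\pf

\subsection{The Reduction}

\begin{lem}\label{Reduce}
For either type of gadget, with $n=|V(G)|$,
\[
\pi(G,r)=n+e_0|V(H)|+\alpha(H)\qquad\mbox{and}\qquad\pi(G,r)\le\pi(G)\le\pi(G,r)+539 .
\]
\end{lem}

\Pf
The neighbors of $r$ are the other vertices of $K$. So a configuration $C$ with $C(r)=0$ is $r$-solvable exactly when some vertex of $K-r$ can be made big. Until that first happens, every step starts in a gadget, and different gadgets do not interact. Let $C_x$ be the restriction of $C$ to the gadget of $x$. Then $C$ is $r$-unsolvable if and only if all of the following hold:
\begin{itemize}
\item $r$ is empty and no vertex of $K$ is big;
\item every $C_x$ is safe;
\item the sets $\rho(C_x)$ are pairwise disjoint and hold no pebbles.
\end{itemize}
Given safe configurations $C_x$ with disjoint reaches, the largest such $C$ has size
\[
|K|-1-\sum_x|\rho(C_x)|+\sum_x|C_x|=n-1+\sum_xe(C_x).
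\]
The vertices $x$ with $\rho(C_x)=A_x$ are independent in $H$. So Lemma \ref{Gadget} gives $\sum_xe(C_x)\le e_0|V(H)|+\alpha(H)$. Equality is attained by using reach $A_x$ on a maximum independent set and empty reach elsewhere. This proves the first formula.

Next, every $r$-solvable configuration contains an $r$-solvable subconfiguration of size at most 77. Indeed, every vertex is within distance three of $r$, so this is clear if some vertex holds eight pebbles or if $r$ holds one. Otherwise some $a\in K-r$ can be made big using only the pebbles on $a$ and on the at most two gadgets attached to $a$. These occupy at most 11 vertices, each holding at most seven pebbles.

Removing seven such subconfigurations in turn shows that $\pi_8(G,r)\le\pi(G,r)+7\cdot77$. Eight pebbles on $r$ can reach any vertex, so $\pi(G)\le\pi_8(G,r)$.
\pf

\begin{thm}\label{Hard}
Deciding whether $\pi(G)\ge p$, for a given graph $G$ and integer $p$, is \sNP-hard on each of the following classes:
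\begin{enumerate}
\item[(a)] chordal graphs of diameter three;
\item[(b)] for any fixed $k\ge3$, chordal graphs of diameter five with no induced $j$-sun for $3\le j\le k$.
\end{enumerate}
\end{thm}

\Pf
Deciding whether $\alpha(H_0)\ge a$ is \sNP-complete for graphs $H_0$ of maximum degree at most three \cite{GJS}. Subdividing an edge twice raises the independence number by exactly one \cite{Poljak}. So we may also assume that $H_0$ has no cycle of length at most $k$.

Let $H$ consist of 540 disjoint copies of $H_0$, and construct $G$ from $H$. By Lemma \ref{Reduce},
\[
\alpha(H_0)\ge a\quad\Longleftrightarrow\quad\pi(G)\ge n+e_0|V(H)|+540a .
\]
Since some two triples are disjoint, $G$ has diameter three for Type II and diameter five for Type I. This proves (a).

For (b), use Type I, and suppose that $G$ has an induced $j$-sun with clique $w_1,\ldots,w_j$ and outer vertices $s_1,\ldots,s_j$. The sun contains no leaf $y$. Once the leaves are deleted, the vertices $z$ are simplicial. No $w_i$ is simplicial in the sun, so all $w_i$ lie in $K$. Each $s_i$ is nonadjacent to some vertex of the clique of the sun, so it lies outside $K$ and is the vertex $z$ of the gadget of some $x_i$. The vertices $x_i$ are distinct, and $w_{i+1}\in A_{x_i}\cap A_{x_{i+1}}$ for every $i$. Hence $x_1,\ldots,x_j$ is a cycle in $H$, and so $j>k$.
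\pf

Part (a) concerns the bounded diameter conjecture of \cite{AGHSplit}. Part (b) with $k=3$ concerns the pyramid-free conjecture of \cite{AlcHur}, and shows that the two hypotheses are insufficient even when imposed together.

\section{Remarks}\label{Remarks}

Theorems \ref{Algorithm} and \ref{Hard} leave open what happens when some, but not all, suns are excluded and the excluded set is infinite. The most natural case is that of chordal graphs with no $j$-sun for odd $j$. The pyramid-free conjecture also remains open in diameters three and four.

We have shown only \sNP-hardness for chordal graphs, while the general problem is $\Pi_2^{\sP}$-complete. It would be interesting to know whether chordal graphs reach that higher level. In the other direction, we made no attempt to optimize the running time in Theorem \ref{Algorithm}, and interval graphs may well admit a linear number of operations.

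Finally, the Barrier Lemma and Corollary \ref{Lower} hold in every connected graph. They give short certificates of unsolvability and lower bounds on $\pi_t(G,r)$, and it is natural to ask for which further classes these are exact.

\end{document}
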